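\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{High rank linear syzygies by induction on a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Schenck and Stillman disproved a conjecture of Eisenbud by exhibiting,
for each $n\ge 5$, a toric ideal with $n$ quadrics of rank four whose only
linear first syzygy has rank $n$. The ideal is arithmetically
Cohen-Macaulay, and Gorenstein when $n$ is even. Their argument specializes
Kustin's resolution of the Huneke-Ulrich ideals, and later treatments of the
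same rings go through Hochster's theorem on normal semigroups. We give a
short elementary proof, over any field. It rests on one observation:
deleting a vertex from the $n$-cycle leaves the same path as deleting an
edge from the $(n-1)$-cycle.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $\kk$, a polynomial ring $S=\Sym_\kk(V)$, and a homogeneous
ideal $I\subseteq S$ without linear forms. The linear strand of the minimal
free resolution of $S/I$ is given by the vector spaces
\[
F_i=\Tor_i^S(S/I,\kk)_{i+1},\qquad i\ge 1,
\]
together with differentials $F_{i+1}\to F_i\otimes V$. Thus $F_1=I_2$, and
$F_2$ is the kernel of the multiplication map $I_2\otimes V\to S_3$. Write
$b_{i,i+1}=\dim_\kk F_i$.

\begin{defn}
A \emph{linear $i^{th}$ syzygy} of $I$ is a nonzero $f\in F_{i+1}$. Its
\emph{rank} is the least dimension of a subspace $G\subseteq F_i$ such that
the image of $f$ lies in $G\otimes V$; that is, the rank of this image as a
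tensor.
\end{defn}

\begin{exm}\label{exm:minors}
The three maximal minors of
\[
\begin{bmatrix} x_1&x_2&x_3\\ y_2&y_3&y_1\end{bmatrix}
\]
have two independent linear first syzygies of rank three, one for each row.
The same holds for every $2\times 3$ matrix of linear forms which is
\emph{$1$-generic}, meaning that no invertible scalar row and column
operations produce a zero entry.
\end{exm}

Motivated by Green's conjecture, Eisenbud proposed that when the quadrics
have low rank, such matrices account for the length of the linear strand.

\begin{conj}[Eisenbud \cite{e1}]\label{conj:E}
Suppose $\kk$ is algebraically closed of characteristic zero, $I$ is prime,
and quadrics of rank at most four span $I_2$. If $\ell$ is the largest index
with $F_\ell\ne0$, then the $2\times2$ minors of some $1$-generic
$a\times b$ matrix, with $a,b\ge2$ and $a+b=\ell+3$, lie in $I$.
\end{conj}

If $b_{23}=1$ then $\ell=2$, and by Example~\ref{exm:minors} there is no such
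matrix. The conjecture is therefore refuted by the following result of
Schenck and Stillman, which we reprove here.

\begin{thm}[{\cite[Theorem 1.6]{ss}}]\label{thm:main}
For every $n\ge5$ there is a toric ideal whose linear first syzygy is unique
up to a scalar and has rank $n$, and which has the following properties.
\begin{enumerate}
\item If $n$ is odd, it is arithmetically Cohen-Macaulay, and is minimally
generated by $n$ quadrics of rank at most four.
\item If $n$ is even, it is arithmetically Gorenstein, and is minimally
generated by $n$ quadrics of rank at most four and one form of degree $n/2$.
\end{enumerate}
\end{thm}

The bound $n\ge5$ is implicit in \cite{ss}; we check in \S5 that it is
necessary.

We use the ideals of \cite{ss}, which are attached to the $n$-cycle. There
they are obtained from the ideals of Huneke and Ulrich \cite{hu} by
specialization, and their betti numbers are read from Kustin's resolution
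\cite{k86}. The same rings have since been studied as Rees algebras of
monomial ideals. Herzog, Kumashiro and Stamate \cite[\S6]{hks} show that they
are normal, hence Cohen-Macaulay by Hochster's theorem \cite{ho}, and
Gorenstein for even $n$. Gasanova, Herzog and Shan \cite[\S4]{ghs} compute a
Gr\"obner basis. From it they obtain the defining equations (due for odd $n$
to Brumatti and da Silva \cite{bd}), normality, and the Hilbert series; they
then apply the theorems of Hochster and Stanley \cite{st}.

The proof below needs none of these results. In \S2 we find the equations
and the linear syzygy by looking directly at monomials. In \S3 two short
exact sequences pass from the $(n-1)$-cycle to the $n$-cycle, and give the
Cohen-Macaulay and Gorenstein properties together. Only the basic properties
of depth and of regular sequences are used.

The inductive step is a link in the sense of Peskine and Szpiro \cite{ps},
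although no theorem on linkage is required. For the generic ideals, the idea
of using linkage goes back to \cite{hu}. The complete intersection through
which we link appears in \cite[\S2]{ss}, and our system of parameters for it
appears in \cite{ghs}, where it is used to find the type once the
Cohen-Macaulay property is known. The Hilbert series in \cite{ghs} is also
computed by an induction on $n$, carried out on initial ideals.

Schenck and Stillman extend their construction from cycles to
pseudomanifolds. For completeness, \S4 gives a direct verification of this
extension. Their theorem on syzygies of low rank \cite[Theorem 1.7]{ss} is a
separate matter, and is not reproved here.

\begin{thm}[{\cite[Theorem 1.8]{ss}}]\label{thm:pm}
For every oriented pseudomanifold $\Delta$ of dimension $n\ge1$ with $d$
vertices, there is a $d$-dimensional projective toric variety whose ideal $I$
has a minimal linear $n^{th}$ syzygy of rank $d$. This syzygy is homogeneous
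of a multidegree ${\bf m}$, and the simplicial complex $\Delta_{\bf m}$
computing $\Tor_n^S(I,\kk)_{\bf m}$ is homotopy equivalent to $\Delta$.
\end{thm}

\section{Equations and linear first syzygies}

For $n\ge2$ let $P_n=\kk[x_1,\dots,x_n,y_1,\dots,y_n]$, with indices read
modulo $n$. Think of $x_i$ as a vertex of the $n$-cycle, and of $y_i$ as the
edge from $x_i$ to $x_{i+1}$. Put
\[
q_i=x_{i-1}y_{i-1}-y_ix_{i+1},\qquad Q_n=\langle q_1,\dots,q_n\rangle,
\]
and, when $n$ is even,
\[
p=y_1y_3\cdots y_{n-1}-y_2y_4\cdots y_n .
\]
Let $J_n=Q_n$ for odd $n$, let $J_n=Q_n+\langle p\rangle$ for even $n$, and
set $R_n=P_n/J_n$. The monomials $m_i=x_iy_ix_{i+1}$ satisfy
\begin{equation}\label{eq:syz}
x_iq_i=m_{i-1}-m_i,\qquad\text{and hence}\qquad \sum_{i=1}^n x_iq_i=0 .
\end{equation}
In particular, all the $m_i$ are congruent modulo $Q_n$.

\begin{exm}\label{exm:five}
We have $J_2=\langle y_1-y_2\rangle$, and $J_3$ is the ideal of
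Example~\ref{exm:minors}. The first counterexample is $J_5$, with generators
\[
x_5y_5-y_1x_2,\quad x_1y_1-y_2x_3,\quad x_2y_2-y_3x_4,\quad
x_3y_3-y_4x_5,\quad x_4y_4-y_5x_1 .
\]
\end{exm}

\begin{lem}\label{lem:toric}
For $n\ge2$, the ideal $J_n$ is the kernel of
\[
\phi:P_n\longrightarrow\kk[x_1^{\pm1},\dots,x_n^{\pm1},t],\qquad
x_i\mapsto x_i,\quad y_i\mapsto \frac{t}{x_ix_{i+1}} .
\]
So $J_n$ is a toric prime containing no variable, and $\dim R_n=n+1$.
\end{lem}

\begin{proof}
The last sentence follows from the first, since the image of $\phi$ has
fraction field $\kk(x_1,\dots,x_n,t)$. Both terms of $q_i$ map to $t/x_i$,
and both terms of $p$ map to $t^{n/2}/(x_1\cdots x_n)$, so
$J_n\subseteq\ker\phi$.

The kernel is spanned by the differences $u-v$ of distinct monomials with
the same image. Giving $t$ degree three shows that $\deg u=\deg v$, and we
prove $u-v\in J_n$ by induction on this degree. If $u$ and $v$ share a
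variable, cancel it and apply the inductive hypothesis. Suppose they are
coprime, and let $c_i$ be the exponent of $y_i$ in $u/v$. The equation
$\phi(u)=\phi(v)$ says that
\[
\sum_i c_i=0\qquad\text{and}\qquad
\frac uv=\prod_i x_i^{\,c_{i-1}+c_i}\,y_i^{\,c_i}.
\]
As $u\ne v$, some $c_i$ is nonzero. If $c_{i-1}=-c_i$ for every $i$, then
$n$ is even and $u,v$ are the $|c_1|$-th powers of the two monomials of $p$,
so $p$ divides $u-v$.

Otherwise, start at an index where $|c_i|$ is largest, and step backwards
around the cycle for as long as $c_{i-1}=-c_i$. We reach an $i$ with $|c_i|$
largest and $c_{i-1}+c_i\ne0$. Exchanging $u$ and $v$ if necessary, assume
$c_i>0$. Then $c_{i-1}+c_i>0$, so $x_iy_i$ divides $u$.
\begin{itemize}
\item If $c_{i+1}<0$, then $y_{i+1}$ divides $v$. Use $q_{i+1}$ to replace
the factor $x_iy_i$ of $u$ by $y_{i+1}x_{i+2}$.
\item If $c_{i+1}\ge0$, then $x_{i+1}$ also divides $u$, and so does $m_i$.
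Since $\sum c_j=0$, some $y_j$ divides $v$. Use \eqref{eq:syz} to replace
the factor $m_i$ of $u$ by $m_j$.
\end{itemize}
In both cases $u$ is congruent modulo $J_n$ to a monomial which shares a
variable with $v$, and that case has been settled.
\end{proof}

\begin{lem}\label{lem:syz}
For $n\ge5$, the given generators of $J_n$ are minimal. The relation
$\sum x_iq_i=0$ has rank $n$, and up to a scalar it is the only linear first
syzygy.
\end{lem}

\begin{proof}
Place $x_1,y_1,x_2,y_2,\dots,x_n,y_n$ in this order around a circle. The
terms of $q_1,\dots,q_n$ are the $2n$ products of adjacent variables, each
occurring once. So the $q_i$ are linearly independent, and
$\sum q_i\otimes x_i$ has rank $n$. For even $n$, the form $p$ has degree at
least three and lies outside $\langle x_1,\dots,x_n\rangle\supseteq Q_n$.
Hence the generators are minimal, and the $q_i$ are a basis for the quadrics
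in $J_n$.

Suppose $\sum\ell_iq_i=0$ with each $\ell_i$ linear, and let $z$ be a
variable occurring in $\ell_i$. In order to cancel, the monomial
$z\,x_{i-1}y_{i-1}$ must be divisible by a second product of adjacent
variables, which forces $z\in\{y_{i-2},x_i\}$. In the same way, the monomial
$z\,y_ix_{i+1}$ forces $z\in\{x_i,y_{i+1}\}$. Since $n>3$, we get $z=x_i$.
Thus $\ell_i=\lambda_ix_i$ with $\lambda_i\in\kk$. Now \eqref{eq:syz} gives
$\sum(\lambda_{i+1}-\lambda_i)m_i=0$, so the $\lambda_i$ are all equal.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to prove the Cohen-Macaulay and Gorenstein properties. All
modules are finitely generated and graded, degree shifts are suppressed, and
depth is taken at the homogeneous maximal ideal. We use the following
textbook facts \cite[Chapters 1--3]{bh}. If $0\to L\to M\to N\to0$ is exact,
then
\begin{align*}
\depth M&\ge\min\{\depth L,\ \depth N\},\\
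\depth L&\ge\min\{\depth M,\ \depth N+1\}.
\end{align*}
The depth and projective dimension of a nonzero $P_n$-module add up to $2n$.
A Cohen-Macaulay quotient of $P_n$ is Gorenstein iff its last nonzero total
betti number is one.

\begin{exm}
For the hexagon, the quadrics $q_1,\dots,q_5$ are
\[
x_6y_6-y_1x_2,\quad x_1y_1-y_2x_3,\quad x_2y_2-y_3x_4,\quad
x_3y_3-y_4x_5,\quad x_4y_4-y_5x_6 .
\]
Setting the vertex $x_6$ to zero here, or setting the edge $y_5$ to zero in
Example~\ref{exm:five}, produces the same five equations.
\end{exm}

To state this in general, put
\[
B_n=P_n/\langle q_1,\dots,q_{n-1}\rangle,\qquad
D_n=P_n/(Q_n+\langle y_n\rangle),
\]
and view $D_n$ as a quotient of $\kk[x_1,\dots,x_n,y_1,\dots,y_{n-1}]$. For
$n\ge3$, both $B_n/x_nB_n$ and $D_{n-1}$ are defined by
\[
y_1x_2,\qquad x_{i-1}y_{i-1}-y_ix_{i+1}\quad(2\le i\le n-2),\qquad
x_{n-2}y_{n-2}.
\]
The first ring has two more variables, which occur in no equation. So it is
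a polynomial ring over the second:
\begin{equation}\label{eq:path}
B_n/x_nB_n\simeq D_{n-1}[y_{n-1},y_n].
\end{equation}
The next two lemmas tie the two sides of \eqref{eq:path} to $R_n$ and
$R_{n-1}$.

\begin{lem}\label{lem:vertex}
For $n\ge2$, the ring $B_n$ is a complete intersection of dimension $n+1$,
and $\langle q_1,\dots,q_{n-1}\rangle:x_n=J_n$. Hence there is an exact
sequence
\begin{equation}\label{eq:link}
0\longrightarrow R_n\xrightarrow{\ x_n\ }B_n\longrightarrow B_n/x_nB_n
\longrightarrow0 .
\end{equation}
\end{lem}

\begin{proof}
Reduce $B_n$ modulo the $n+1$ linear forms
$y_n,\ x_1,\ x_2-y_1,\dots,x_n-y_{n-1}$. In the quotient $y_0=0$ and
$y_i^2=x_{i-1}y_{i-1}$ for $1\le i\le n-1$. So $y_1,y_2,\dots,y_{n-1}$ are in
turn nilpotent, and then so is every variable. Thus $\dim B_n\le n+1$, and
$q_1,\dots,q_{n-1}$ is a regular sequence.

The colon ideal lies in $J_n$, because $J_n$ is prime and $x_n\notin J_n$. It
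contains $q_n$ by \eqref{eq:syz}. For even $n$ it also contains $p$, since
applying $q_1,q_3,\dots,q_{n-1}$ in succession gives
\[
(x_ny_n)\,y_2y_4\cdots y_{n-2}\equiv y_1\,(x_2y_2)\,y_4\cdots y_{n-2}
\equiv\cdots\equiv y_1y_3\cdots y_{n-1}\,x_n . \qedhere
\]
\end{proof}

\begin{lem}\label{lem:edge}
Let $n\ge2$, and suppose $R_n$ is Cohen-Macaulay. Then $\depth D_n=n$ if $n$
is odd, and $\depth D_n\ge n-1$ if $n$ is even.
\end{lem}

\begin{proof}
For odd $n$ we have $D_n=R_n/y_nR_n$, where $y_n$ is a nonzero element of a
domain of depth $n+1$.

Let $n$ be even. By Lemma~\ref{lem:vertex}, $x_np\in Q_n$. Rotating the cycle
preserves $Q_n$ and changes the sign of $p$, so $x_ip\in Q_n$ for all $i$.
On the other hand, the prime $\langle x_1,\dots,x_n\rangle$ contains $Q_n$
but not $p$. Therefore $Q_n:p=\langle x_1,\dots,x_n\rangle$, and
\[
0\longrightarrow\kk[y_1,\dots,y_n]\xrightarrow{\ p\ }P_n/Q_n
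\longrightarrow R_n\longrightarrow0
\]
is exact. Both outer terms have depth at least $n$, and $y_n$ is a
nonzerodivisor on both. The same then holds for $P_n/Q_n$, whose quotient by
$y_n$ is $D_n$.
\end{proof}

\begin{prop}\label{prop:cm}
For $n\ge2$ the ring $R_n$ is Cohen-Macaulay, and for even $n$ it is
Gorenstein.
\end{prop}

\begin{proof}
The ring $R_2$ is a polynomial ring. Let $n\ge3$ and assume $R_{n-1}$ is
Cohen-Macaulay. Put $C=B_n/x_nB_n$. By \eqref{eq:path} and
Lemma~\ref{lem:edge},
\[
\depth C=\depth D_{n-1}+2\ge n .
\]
Since $\depth B_n=n+1$, the sequence \eqref{eq:link} gives
$\depth R_n\ge n+1=\dim R_n$. So $R_n$ is Cohen-Macaulay, of projective
dimension $n-1$ over $P_n$.

If $n$ is even, then $n-1$ is odd, so $\depth C=n+1$ and $C$ has projective
dimension $n-1$. From \eqref{eq:link} we obtain the exact sequence
\[
0=\Tor_n^{P_n}(C,\kk)\longrightarrow\Tor_{n-1}^{P_n}(R_n,\kk)
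\longrightarrow\Tor_{n-1}^{P_n}(B_n,\kk).
\]
The Koszul complex on $q_1,\dots,q_{n-1}$ resolves $B_n$, so the space on the
right has dimension one. Hence the last betti number of $R_n$ is one.
\end{proof}

Each $q_i$ involves four variables, and so has rank at most four. By
Lemmas~\ref{lem:toric} and~\ref{lem:syz} and Proposition~\ref{prop:cm}, the
ideal $J_n$ has every property listed in Theorem~\ref{thm:main}. \qed

\section{Toric varieties from pseudomanifolds}

Let $\Delta$ be an oriented pseudomanifold of dimension $n\ge1$ with vertex
set $\{1,\dots,d\}$. We need only that $\Delta$ is pure, that each
$(n-1)$-face lies in exactly two facets, and that the facets $\sigma$ carry
signs $\epsilon_\sigma$ making $\sum\epsilon_\sigma\sigma$ an integral cycle.
The variety below and the description of $\Delta_{\bf m}$ are those of
\cite[\S4]{ss}. We write the syzygy down explicitly, which avoids Rees
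algebras and makes its rank visible.

Recall the Koszul description of the linear strand \cite[Chapter 7]{e2}. If
$I$ contains no linear form and $\partial$ is the Koszul differential, then
\[
F_{i+1}=\ker\Bigl(\textstyle\bigwedge^iV\otimes I_2
\xrightarrow{\ \partial\ }\bigwedge^{i-1}V\otimes I_3\Bigr).
\]
Up to sign, the differential $F_{i+1}\to F_i\otimes V$ is
$f\mapsto\sum_z\iota_z(f)\otimes z$. Here $z$ runs over the variables, and
$\iota_z$ contracts the exterior factor with the basis vector dual to $z$.
So the rank of $f$ is the dimension of the span of the $\iota_z(f)$. For a
toric ideal, the faces of $\Delta_{\bf m}$ are the sets of variables whose
product divides some monomial of multidegree ${\bf m}$ \cite[Chapter 9]{ms}.

\begin{proof}[Proof of Theorem~\ref{thm:pm}]
Let $S$ have a variable $x_v$ for each vertex and a variable $y_\sigma$ for
each facet. For a face $\tau$, write $x^\tau\in S$ for the product, and
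$e_\tau\in\bigwedge V$ for the exterior product, of the $x_v$ with
$v\in\tau$, taken in increasing order. Let $I$ be the kernel of
\[
S\longrightarrow\kk[x_1^{\pm1},\dots,x_d^{\pm1},t],\qquad
x_v\mapsto x_v,\quad y_\sigma\mapsto t/x^\sigma ,
\]
and identify the multidegree of a monomial with its image. The toric ideal
$I$ is homogeneous (give $t$ degree $n+2$) and contains no linear form. The
fraction field of $S/I$ is $\kk(x_1,\dots,x_d,t)$, so the projective variety
$V(I)$ has dimension $d$.

In the Koszul complex $\bigwedge V\otimes S$, put
\[
f=\partial\Bigl(\sum_\sigma\epsilon_\sigma\,e_\sigma\otimes y_\sigma\Bigr)
=\sum_{\dim\rho=n-1}e_\rho\otimes q_\rho .
\]
If $\rho\cup i$ and $\rho\cup j$ are the two facets containing $\rho$, the
choice of signs gives
$q_\rho=\pm(x_iy_{\rho\cup i}-x_jy_{\rho\cup j})$. This is a nonzero element
of $I_2$, as both terms map to $t/x^\rho$. Since $\partial f=0$, the element
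$f$ is a nonzero member of $F_{n+1}$, of multidegree ${\bf m}=t$.

Every $\iota_{y_\sigma}(f)$ is zero. For a vertex $v$, the element
$\iota_{x_v}(f)=\sum_{\rho\ni v}\pm e_{\rho\setminus v}\otimes q_\rho$ is
nonzero and has multidegree $t/x_v$. These $d$ multidegrees are distinct, so
$f$ has rank $d$.

Finally, the monomials of multidegree $t$ are the $y_\sigma x^\sigma$. So
$\Delta_{\bf m}$ is obtained from $\Delta$ by attaching to each facet
$\sigma$ a simplex with base $\sigma$ and a new apex $y_\sigma$. Each of
these simplices deformation retracts onto its base, and hence
$\Delta_{\bf m}$ deformation retracts onto $\Delta$.
\end{proof}

\section{Syzygies of rank at most four}

We close by checking that Theorem~\ref{thm:main} covers every possible $n$.
That syzygies of rank three and four give rise to minors and Pfaffians is
classical; see \cite{ks} and \cite[\S\S2--3]{ss}.

\begin{prop}
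If a prime $I$ without linear forms has a linear first syzygy of rank
$r\le4$, then $b_{23}\ge2$.
\end{prop}

\begin{proof}
Write the syzygy as $f=\sum_{i=1}^r g_i\otimes z_i$, with independent
quadrics $g_i$ and independent linear forms $z_i$. The Koszul complex on the
$z_i$ is exact, so $g=Yz$ for an alternating matrix $Y$ of linear forms. If
$r\le2$, then $g_1$ is zero or reducible, which is impossible.

If $r=3$, the nonzero vector $w=(Y_{23},-Y_{13},Y_{12})^T$ satisfies $Yw=0$,
so $\sum w_ig_i=0$. This is a second syzygy, because $Yz\ne0$ shows that $w$
is not a scalar multiple of $z$.

If $r=4$, let $W$ be the Pfaffian adjoint of $Y$. It is an alternating matrix
of linear forms with $WY=\Pf(Y)\cdot\mathrm{Id}$ and
$g_1=\pm(z_2W_{34}-z_3W_{24}+z_4W_{23})$. From $Wg=\Pf(Y)z$ we get
$\Pf(Y)\in I_2$, and
\[
\Pf(Y)\otimes z_i-\sum_j g_j\otimes W_{ij}\in F_2\qquad(1\le i\le4).
\]
Suppose these four elements equal $\mu_if$, with $\mu_i\in\kk$. Then
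$\Pf(Y)=\sum\lambda_jg_j$ for some $\lambda_j\in\kk$, and
$W_{ij}=\lambda_jz_i-\mu_iz_j$. Since $W_{ii}=0$, we have $\mu_i=\lambda_i$.
Substituting gives $g_1=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bd} P.~Brumatti, A.~F.~da Silva,
{\em On the symmetric and Rees algebras of $(n,k)$-cyclic ideals},
Mat. Contemp. {\bf 21} (2001), 27--42.

\bibitem{bh} W.~Bruns, J.~Herzog,
{\em Cohen-Macaulay rings},
Cambridge Studies in Advanced Mathematics, vol.~39,
Cambridge University Press, Cambridge, 1993.

\bibitem{e1} D.~Eisenbud,
{\em Green's conjecture: an orientation for algebraists},
in ``Free resolutions in commutative algebra and algebraic geometry''
(Sundance, UT, 1990), 51--78, Jones and Bartlett, Boston, 1992.

\bibitem{e2} D.~Eisenbud,
{\em The geometry of syzygies},
Graduate Texts in Mathematics, vol.~229, Springer, New York, 2005.

\bibitem{ghs} O.~Gasanova, J.~Herzog, J.~Shan,
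{\em On the Rees algebras of $t$-path ideals of cycles},
arXiv:2401.04911.

\bibitem{hks} J.~Herzog, S.~Kumashiro, D.~I.~Stamate,
{\em Graded Bourbaki ideals of graded modules},
arXiv:2002.09596.

\bibitem{ho} M.~Hochster,
{\em Rings of invariants of tori, Cohen-Macaulay rings generated by
monomials, and polytopes},
Ann. of Math. {\bf 96} (1972), 318--337.

\bibitem{hu} C.~Huneke, B.~Ulrich,
{\em Divisor class groups and deformations},
Amer. J. Math. {\bf 107} (1985), 1265--1303.

\bibitem{ks} J.~Koh, M.~Stillman,
{\em Linear syzygies and line bundles on an algebraic curve},
J. Algebra {\bf 125} (1989), 120--132.

\bibitem{k86} A.~Kustin,
{\em The minimal free resolutions of the Huneke-Ulrich deviation two
Gorenstein ideals},
J. Algebra {\bf 100} (1986), 265--304.

\bibitem{ms} E.~Miller, B.~Sturmfels,
{\em Combinatorial commutative algebra},
Graduate Texts in Mathematics, vol.~227, Springer, New York, 2005.

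\bibitem{ps} C.~Peskine, L.~Szpiro,
{\em Liaison des vari\'et\'es alg\'ebriques I},
Invent. Math. {\bf 26} (1974), 271--302.

\bibitem{ss} H.~Schenck, M.~Stillman,
{\em High rank linear syzygies on low rank quadrics},
arXiv:1012.0933.

\bibitem{st} R.~Stanley,
{\em Hilbert functions of graded algebras},
Adv. Math. {\bf 28} (1978), 57--83.

\end{thebibliography}

\end{document}
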